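\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EP}{\mathbb{E}_{\mathbb{P}}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Zm}{\mathcal{Z}}
\newcommand{\Km}{\mathcal{K}}
\newcommand{\Pd}{\mathcal{P}^\dagger}
\newcommand{\Kd}{\mathcal{K}^\dagger}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\SAG}{\operatorname{SAG}}
\newcommand{\LCP}{\operatorname{LCP}}

\title{{\Large\bf STOCHASTIC MULTI-PLAYER AFFINE GAMES:\\ EXACT CONDITIONS FOR EQUILIBRIA}}
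\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Rutkowski gave sufficient conditions on the redistribution matrix of a multi-player affine game for the existence of Nash equilibria, optimal equilibria and the value. We replace them by exact conditions. The value exists for every matrix for which the payoffs are defined. We characterize the matrices that guarantee, for all payoffs, an optimal equilibrium, a unique Nash equilibrium payoff, weak unilateral competitiveness, or additive coalition values. A symmetric matrix guarantees a pure Nash equilibrium if and only if it is copositive. For general matrices, deciding this property is $\Pi_2^p$-complete, so no criterion that tests principal submatrices one at a time in polynomial time can exist unless $\mathrm{NP}=\mathrm{coNP}$. The results on the value and on the existence of Nash and optimal equilibria are extended to stochastic multi-period games.

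\medskip
\noindent{\small{\bf Keywords}: affine game, Dynkin game, Nash equilibrium, optimal equilibrium, linear complementarity problem, copositive matrix, polynomial hierarchy}

\noindent{\small{\bf Mathematics Subject Classification (2020)}: 91A06, 91A15, 60G40, 90C33, 68Q17}
\end{abstract}

\section{Introduction}

In the stopping game of Dynkin \cite{Dynkin}, two players with opposite interests each decide when to end the play. Kifer \cite{Kifer} made such games the basis for pricing game options. With more players, equilibria are much harder to obtain. Solan and Solan \cite{SS} related approximate equilibria of quitting games to linear complementarity problems. Simon, Solan and Tomkowicz \cite{SST} recently proved that approximate equilibria in randomized strategies exist in discrete-time stopping games with a conditionally atomless filtration. Applications to pricing call instead for exact equilibria in pure strategies \cite{GR3}, and these require some structure in the payoffs.

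One such structure is provided by the redistribution games of Guo and Rutkowski \cite{GR1}, whose continuous-time version was studied by Nie and Rutkowski \cite{Nie}. They were generalized in \cite{GR} to \emph{affine games}, where a matrix $G$ determines how the gains of exercising players are charged to the others. The main single-period result of \cite{GR}, Theorem 2.1, states that a $\Pm$-matrix yields a Nash equilibrium with a unique payoff. It also states that a $\Km$-matrix yields a weakly unilaterally competitive (WUC) game with a value. Theorems 3.1 and 4.1 there treat the classes $\Pd$ and $\Kd$, which allow $\det G=0$, and multi-period games. (All numbers refer to the arXiv version of \cite{GR}.)

Section 2 of \cite{GR} asks which matrices make the game WUC for all payoffs, and which matrices guarantee a Nash equilibrium for all payoffs. To our knowledge, only the sufficient conditions just described, and the necessity of the $\Zm$-property for WUC, have been available. In the present work, we answer the first question by an explicit criterion. For the second, we give explicit criteria for symmetric matrices and for $\Zm$-matrices, and we determine the complexity of the general case.

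In Section \ref{sec2}, we study single-period games. Theorem \ref{thm1} shows that the value always exists and that optimal equilibria exist for all payoffs only for $\Kd$-matrices. It also characterizes the WUC property and the uniqueness of the Nash equilibrium payoff. The latter characterization corrects the uniqueness assertion in Theorem 3.1(i) of \cite{GR}. Theorem \ref{thmco} settles when coalition values are additive.

In Section \ref{sec3}, we turn to the existence of Nash equilibria. Theorem \ref{thm2} shows that, among symmetric matrices, copositivity is necessary and sufficient. Theorem \ref{thm3}, our main result, shows that the general problem is $\Pi_2^p$-complete, even for matrices with positive entries. For comparison, recognizing $\Pm$-matrices is coNP-complete (Coxson \cite{Coxson}), and deciding whether one given graphical game has a pure equilibrium is NP-complete (Gottlob et al.\ \cite{GGS}). The difficulty in our reduction is that the payoffs range over all real vectors and must be controlled through the matrix alone.

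In Section \ref{sec4}, we show that the recursively defined multi-period game is well defined and has a value without any sign condition on $G$. It has Nash or optimal equilibria for all payoff processes exactly when the single-period game has them for all payoffs. As in \cite{GR}, strategies are pure, time is discrete and the horizon is finite.

\subsection{Motivation: Three Two-Player Games}\label{secex}

The following matrices, used in the game of Definition \ref{defgame}, show that the properties above are distinct:
\[
G_1=\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad
G_2=\begin{pmatrix}1&-2\\-2&1\end{pmatrix},\qquad
G_3=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The matrix $G_1$ has a negative determinant, yet it guarantees a Nash equilibrium. The matrix $G_2$ has the same principal minors and its game is always WUC, but there is no equilibrium when $X=0$ and $P=(-1,1)$. The matrix $G_3$ belongs to $\Pd$. For $X=0$ and $P=(1,1)$, both the profile in which nobody exercises and the profile in which everybody exercises are Nash equilibria. Their payoffs are $(1,1)$ and $(0,0)$, so the $\Pd$ property does not imply uniqueness.

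\section{Competitive Games with General Matrices}\label{sec2}

Let $\M=\{1,\dots,m\}$ be the set of players. We identify a strategy profile with the set $E\subseteq\M$ of exercising players, and we write $E\setminus k$ for $E\setminus\{k\}$. Inequalities between vectors or matrices are entrywise. The symbols $e_k$ and $\one$ denote a unit vector and the all-ones vector, and an empty determinant equals $1$.

\begin{definition}[\cite{GR}]\label{defgame}
Call $G\in\R^{m\times m}$ \emph{admissible} if its diagonal is positive and its proper principal minors are non-zero. For $X,P\in\R^m$, the \emph{affine game} $\AG(X,P,G)$ has the payoffs
\[
V_i(E)=V_i(E;X,P)=\begin{cases}X_i,& i\in E,\\ P_i+G_{iE}G_{EE}^{-1}(X_E-P_E),& i\notin E.\end{cases}
\]
\end{definition}

The matrix $G$ is assumed to be admissible throughout.

\begin{definition}
(i) A set $E$ is a \emph{Nash equilibrium}, or an \emph{equilibrium}, if no player gains by changing her own action.\\
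(ii) An equilibrium is \emph{optimal} if no player's payoff decreases when she keeps her action and the others change theirs arbitrarily.\\
(iii) The game has the \emph{value} $V^*$ if, for each $k$, the max-min and the min-max of $V_k$ both equal $V_k^*$. Here player $k$ maximizes and the others jointly minimize.\\
(iv) The game is \emph{WUC} (Kats and Thisse \cite{Kats}) if a unilateral change that strictly benefits the deviator benefits nobody else, and one that leaves her payoff unchanged leaves all payoffs unchanged.\\
(v) The matrix $G$ is \emph{Nash-solvable} if $\AG(X,P,G)$ has an equilibrium for all $X,P$.
\end{definition}

Put $q=P-X$ and $w(E)=V(E)-X$. The vectors $w(E)$ depend only on $(q,G)$, so we also speak of the game $(q,G)$. If $G_{EE}$ is invertible, then
\[
w(E)=q+Ga(E),\qquad\text{where } a_E(E)=-G_{EE}^{-1}q_E \text{ and } a_i(E)=0\text{ for } i\notin E .
\]
A set $E$ is an equilibrium if and only if
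\begin{equation}\label{NE}
w_i(E)\ge0\quad(i\notin E),\qquad w_i(E\setminus i)\le 0\quad (i\in E).
\end{equation}
We say that player $i$ \emph{enters} or \emph{leaves} if she violates the first or the second condition, respectively. An equilibrium is \emph{strict} if all the inequalities in \eqref{NE} are strict.

\subsection{Linear Complementarity Problems}

A \emph{$\Pm$-matrix} has positive principal minors. A \emph{$\Pd$-matrix} has positive proper principal minors and a non-negative determinant. A \emph{$\Zm$-matrix} has non-positive off-diagonal entries. We set $\Km=\Pm\cap\Zm$ and $\Kd=\Pd\cap\Zm$. The problem $\LCP(q,G)$ asks for $z\ge0$ such that $q+Gz\ge0$ and $z\tr(q+Gz)=0$. We use two classical facts; see \cite[Sections 3.3 and 3.11]{CPS} and \cite{FP}.

\begin{proposition}\label{classical}
(i) If $G$ is a $\Pm$-matrix, then $\LCP(q,G)$ has a unique solution for every $q$.\\
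(ii) The inverse of a $\Km$-matrix is non-negative.
\end{proposition}

Let $k\in F$ and let $G_{FF}$ be invertible. The vectors $w_F(F)=0$ and $w_F(F\setminus k)$ differ only in coordinate $k$, and hence
\begin{equation}\label{pivot}
a_F(F)-a_F(F\setminus k)=-w_k(F\setminus k)\,G_{FF}^{-1}e_k .
\end{equation}
Parts (i) and (iii) of the next lemma are in \cite{GR}; see also Stickney and Watson \cite{SW} for the underlying orientation of the cube.

\begin{lemma}\label{basic}
(i) If $G_{EE}$ is a $\Pm$-matrix or $E=\emptyset$, then $E$ is an equilibrium if and only if $a(E)\ge0$ and $w(E)\ge0$, that is, if and only if $a(E)$ solves $\LCP(q,G)$.\\
(ii) If $(q^n,G^n)\to(q,G)$ and $E$ is an equilibrium of each $(q^n,G^n)$, then $E$ is an equilibrium of $(q,G)$.\\
(iii) Every $\Pd$-matrix is Nash-solvable.
\end{lemma}

\begin{proof}
By \eqref{pivot}, $a_k(E)=-w_k(E\setminus k)(G_{EE}^{-1})_{kk}$ for $k\in E$. The last factor is a ratio of positive minors, which gives (i). Conditions \eqref{NE} involve inverses of proper principal submatrices only, so they pass to the limit. This gives (ii).

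If $G\in\Pd$ and $\eps>0$, then $G+\eps I\in\Pm$. By (i), the support of the solution of $\LCP(q,G+\eps I)$ is an equilibrium of $(q,G+\eps I)$. Some support recurs along a sequence $\eps\to0$, and (ii) applies.
\end{proof}

\subsection{Subgames, Value and Optimal Equilibria}

We call $S\subseteq\M$ \emph{critical} if $\det G_{SS}<0$ and all proper principal minors of $G_{SS}$ are positive. Such a set has at least two elements. A minimal set with a negative minor is critical, so $G\in\Pd$ if and only if there is no critical set.

\begin{theorem}\label{thm1}
Let $G$ be admissible.\\
(i) For all $X,P$, the game $\AG(X,P,G)$ has the value
\begin{equation}\label{value}
V_k^*=\max\Big(X_k,\ \min_{F\subseteq\M\setminus k}V_k(F)\Big).
\end{equation}
(ii) The game has an optimal equilibrium for all $X,P$ if and only if $G\in\Kd$.\\
(iii) The game has exactly one Nash equilibrium payoff for all $X,P$ if and only if either $G\in\Pm$, or $G\in\Pd$ and $v\tr G=0$ for some $v>0$.\\
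(iv) The game is WUC for all $X,P$ if and only if $G\in\Zm$ and, for every critical set $S$,
\begin{equation}\label{closed}
G_{lj}=0\qquad\text{for all } l\notin S,\ j\in S .
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first transfers obstructions from a subgame to the whole game.

\begin{lemma}\label{restrict}
Let $\emptyset\ne S\subseteq\M$. Every $q_S\in\R^S$ extends to a vector $q\in\R^m$ such that the games $(q,G)$ and $(q_S,G_{SS})$ have the same equilibria. The players in $S$ receive the same payoffs in both games at every $E\subseteq S$.
\end{lemma}

\begin{proof}
Add the missing players one at a time. When adding $j$ to the current set $S'$, take $q_j$ so large that $w_j(E)>0$ for all $E\subseteq S'$. Then $j$ belongs to no equilibrium of the enlarged game and never enters. Conditions \eqref{NE} for the other players are unchanged at every $E\subseteq S'$.
\end{proof}

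The dichotomy in the second lemma corresponds to the two categories of matrices with negative principal minors; see Kojima and Saigal \cite{KS}.

\begin{lemma}\label{critical}
Suppose that $\M$ is critical and put $H=G^{-1}$.\\
(i) If $H<0$, then some game $(q,G)$ has no equilibrium.\\
(ii) Otherwise, some game $(q,G)$ has two equilibria with different payoffs.\\
(iii) If $G\in\Zm$, then $H<0$.
\end{lemma}

\begin{proof}
By Jacobi's identity, each principal minor of $H$ is the complementary minor of $G$ divided by $\det G$, and so it is negative. Thus $H_{ii}<0$ and $H_{ij}H_{ji}>H_{ii}H_{jj}>0$ for $i\neq j$. In particular, $H$ has no zero entry. Write $q=-Gz$. Then $a(E)=z+Hw(E)$ for every $E$, and consequently
\[
w(\M\setminus i)=\frac{z_i}{|H_{ii}|}\,e_i,\qquad a(\M\setminus i)=z+\frac{z_i}{|H_{ii}|}\,He_i .
\]

(i) Let $z$ have both a positive and a negative coordinate. The first formula shows that $\M$ is not an equilibrium. A proper equilibrium $E$ would give $z=a(E)-Hw(E)\ge0$ by Lemma \ref{basic}(i), which is false.

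(ii) There are $i\ne j$ with $H_{ij}>0$ and $H_{ji}>0$. Take $z_i=z_j=1$ and make the other coordinates large. By the two formulas and Lemma \ref{basic}(i), both $\M\setminus i$ and $\M\setminus j$ are equilibria. Their vectors $w$ are positive multiples of $e_i$ and $e_j$.

(iii) For $F=\M\setminus j$, the identity $GH=I$ gives $H_{Fj}=-G_{FF}^{-1}G_{Fj}H_{jj}$. This is non-positive by Proposition \ref{classical}(ii), and $H$ has no zero entry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Player $k$ receives $X_k$ whenever she exercises. Her max-min payoff is therefore \eqref{value}. Her min-max payoff is $\min_F\max(X_k,V_k(F))$, which is the same number.

(ii) Suppose that an optimal equilibrium always exists. Apply Lemma \ref{restrict} with $S=\{j\}$ and $q_j=1$. The only equilibrium of the resulting game is $\emptyset$. Its optimality gives $q_k-G_{kj}/G_{jj}=w_k(\{j\})\ge q_k$ for $k\ne j$. Hence $G\in\Zm$. By Lemmas \ref{restrict} and \ref{critical}, a critical set would now produce a game without equilibria. Thus $G\in\Kd$.

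The converse is due to \cite{GR}; here is a direct argument. Let $G\in\Kd$ and let $E$ be an equilibrium, which exists by Lemma \ref{basic}(iii). Only players $k\notin E$ need to be considered. For $F\subseteq\M\setminus k$, Lemma \ref{basic}(i) gives
\[
G_{FF}\big(a_F(E)-a_F(F)\big)=w_F(E)-G_{F,\M\setminus F}\,a_{\M\setminus F}(E)\ge0 .
\]
Hence $a(F)\le a(E)$, and $w_k(F)-w_k(E)=\sum_{j\ne k}G_{kj}(a_j(F)-a_j(E))\ge0$.

(iii) By Lemmas \ref{restrict} and \ref{critical}, existence and uniqueness for all $X,P$ force $G\in\Pd$. We therefore assume $G\in\Pd$, so that an equilibrium exists.

Let $E,E'$ be equilibria with $G_{EE}$ and $G_{E'E'}$ invertible, and put $d=a(E)-a(E')$. Complementarity gives $d_i(Gd)_i\le0$ for all $i$. If $d\ne0$ has support $R$, then $(G_{RR}+D)d_R=0$ for a non-negative diagonal matrix $D$. Therefore
\[
0=\det(G_{RR}+D)=\sum_{R'\subseteq R}\det G_{R'R'}\prod_{i\in R\setminus R'}D_{ii}.
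\]
All terms are non-negative, so $R=\M$ and $D=0$. In every case $Gd=0$, that is, $w(E)=w(E')$. This settles the case $G\in\Pm$.

Now let $G$ be singular. Its adjugate has rank one and a positive diagonal. It thus equals $uv\tr$, where $u$ spans the kernel of $G$, $v\tr G=0$ and $u_iv_i>0$ for all $i$. For every proper subset $F$ we have $v\tr w(F)=v\tr q$. In particular,
\begin{equation}\label{full}
w_i(\M\setminus i)=v\tr q/v_i .
\end{equation}
If $v$ has constant sign, we may take $v>0$. Suppose that $\M$ and a proper subset $E$ are both equilibria. Then $0\le v\tr w(E)=v\tr q\le0$ by \eqref{full}, so $w(E)=0=w(\M)$. The equilibrium payoff is therefore unique.

If $v$ has entries of both signs, take $q=G\one$. By \eqref{full}, $\M$ is an equilibrium of $(q,G)$, but not of $(q+\eps v,G)$ for $\eps>0$. The latter games have proper equilibria, so $(q,G)$ has a proper equilibrium $E$ by Lemma \ref{basic}(ii). If $w(E)=0$, then the positive vector $\one+a(E)$ lies in the kernel of $G$. This is impossible, since $u$ has entries of both signs. Hence $w(E)\ne w(\M)$.

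(iv) When player $k$ changes the profile from $F\setminus k$ to $F$, her payoff changes by $-w_k(F\setminus k)$, which can be any real number. The other members of $F$ are unaffected. By \eqref{pivot}, the payoff of a player $l\notin F$ changes by the same amount multiplied by $G_{lF}G_{FF}^{-1}e_k$. So the game is WUC for all $X,P$ if and only if
\begin{equation}\label{wuc}
G_{lF}G_{FF}^{-1}\le0\qquad\text{for all } \emptyset\neq F\subsetneq\M,\ l\notin F .
\end{equation}
Assume \eqref{wuc}. Taking singletons gives $G\in\Zm$. If $S$ is critical and $l\notin S$, then $G_{lS}\le0$, and $G_{SS}^{-1}<0$ by Lemma \ref{critical}(iii). Thus \eqref{wuc} forces $G_{lS}=0$.

Conversely, let $G\in\Zm$ satisfy \eqref{closed}, and fix $F$, $k\in F$ and $l\notin F$. Let $C$ be the union of the critical sets contained in $F$, and put $R=F\setminus C$. Then $G_{RC}=0$ and $G_{lC}=0$. Also, $G_{RR}\in\Km$ unless $R$ is empty. The vector $y=G_{FF}^{-1}e_k$ satisfies $G_{RR}y_R=(e_k)_R\ge0$. Hence $y_R\ge0$ and $G_{lF}y=G_{lR}y_R\le0$.
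\end{proof}

\subsection{Coalition Values}

The value $V^*_{\mathcal N}$ of a coalition $\mathcal N\subseteq\M$ is the common max-min and min-max, when they agree, of $\sum_{i\in\mathcal N}V_i$. Here $\mathcal N$ maximizes and its complement minimizes.

\begin{theorem}\label{thmco}
The value $V^*_{\mathcal N}$ exists and equals $\sum_{i\in\mathcal N}V_i^*$ for all $\mathcal N,X,P$ if and only if $G\in\Kd$ and $\one\tr G\ge0$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem 3.2 of \cite{GR}. For necessity, take $\mathcal N=\M$, $X=0$ and $P=\one$. Then $V_k^*\le1$ by \eqref{value}, whereas $V^*_\M=\max_E\one\tr V(E)\ge m$. Additivity forces $V_k^*=1$ for all $k$ and $V_\M^*=m$. Since $V(\{j\})=\one-Ge_j/G_{jj}$, the first fact gives $G_{kj}\le0$ for $k\ne j$, and the second gives $\one\tr Ge_j\ge0$. Every principal submatrix is then column diagonally dominant with a positive diagonal, so its determinant is non-negative. By admissibility, $G\in\Kd$.
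\end{proof}

\section{Nash-Solvable Matrices}\label{sec3}

\subsection{Symmetric Matrices and $\Zm$-Matrices}

A symmetric matrix $G$ is \emph{copositive} if $z\tr Gz\ge0$ for all $z\ge0$. This class contains all positive semidefinite matrices and all non-negative symmetric matrices.

\begin{theorem}\label{thm2}
(i) An admissible $\Zm$-matrix is Nash-solvable if and only if it is a $\Kd$-matrix.\\
(ii) An admissible symmetric matrix is Nash-solvable if and only if it is copositive.
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{basic}(iii), \ref{restrict} and \ref{critical}.

For (ii), let $G$ be copositive. For small $\eps>0$, all principal minors of $G^\eps=G+\eps I$ are non-zero, and $\frac12z\tr G^\eps z+q\tr z$ attains its minimum over $z\ge0$. Let $E$ be the support of a minimizer $z$. The first-order conditions say that $z$ solves $\LCP(q,G^\eps)$. The second-order conditions say that $G^\eps_{EE}$ is positive semidefinite, and hence positive definite. So $E$ is an equilibrium of $(q,G^\eps)$ by Lemma \ref{basic}(i). Letting $\eps\to0$ gives an equilibrium of $(q,G)$.

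Suppose now that $G$ is not copositive. By Lemma \ref{restrict}, we may assume that all its proper principal submatrices are copositive. We show that $\M$ is critical and $G^{-1}<0$, so that Lemma \ref{critical}(i) applies. This description of minimal non-copositive matrices goes back to Cottle et al.\ \cite{CHL}.

The form $Q(y)=y\tr Gy$ is non-negative on the boundary of the orthant. Its minimum over non-negative unit vectors is therefore attained at an eigenvector $z>0$ with a negative eigenvalue. If $Q(y)\le0$ for some non-zero $y\perp z$, then $Q$ is negative on the whole line $z+\R y$. This is impossible, because the line meets the boundary of the orthant. So the other eigenvalues are positive and $\det G<0$.

Let $Q(y)<0$ and write $y=\alpha z+y'$ with $y'\perp z$. Then $\alpha\ne0$. If $\alpha>0$, then $Q((1-t)z+ty)\le t^2Q(y)<0$ for $0<t\le1$. The segment from $z$ to $y$ thus avoids the boundary of the orthant, and $y>0$. Likewise, $y<0$ if $\alpha<0$. It follows that $Q\ge0$ on all vectors with a zero coordinate. The proper principal submatrices are therefore positive definite, by admissibility, and $\M$ is critical. Finally, $y=G^{-1}e_j$ satisfies $Q(y)=y_j=(G^{-1})_{jj}<0$, so $y<0$.
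\end{proof}

\begin{remark}
Copositivity plays a similar role for stable states of symmetric threshold-linear networks; see Hahnloser et al.\ \cite{HSS}. Nash-solvability is not the same as solvability of $\LCP(q,G)$ for all $q$. The latter holds for every matrix with positive entries, whereas the former does not, as the next theorem shows.
\end{remark}

\subsection{The General Case}

The class $\Pi_2^p$ consists of the decision problems of the form ``for all $u$ there is $y$ such that $\phi(u,y)$'', where $u$ and $y$ have polynomial length and $\phi$ can be checked in polynomial time.

\begin{theorem}\label{thm3}
It is $\Pi_2^p$-complete to decide whether a given rational matrix is admissible and Nash-solvable. The problem remains $\Pi_2^p$-hard for matrices that are known to be admissible and have only positive entries.
\end{theorem}

Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, the problem lies in neither NP nor coNP. Any criterion requiring every principal submatrix to pass a polynomial-time test would place it in coNP. The $\Pm$ property and copositivity are criteria of this kind.

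We reduce from the following problem. An instance is a matrix $\Lambda$ with entries in $\{-1,0,1\}$, together with a partition of its column indices into non-empty \emph{layers} $I_1,\dots,I_L$. A \emph{transversal} contains exactly one index from each layer. A set $J$ of indices is \emph{balanced} if it is non-empty and $\sum_{j\in J}\Lambda_{rj}=0$ for every row $r$.

\begin{lemma}\label{source}
It is $\Pi_2^p$-hard to decide whether every transversal contains a balanced set.
\end{lemma}

\begin{proof}
Deciding the truth of $\forall u\,\exists y\,\phi(u,y)$, with $\phi$ in 3-CNF, is $\Pi_2^p$-complete \cite{Stock,Wrath}. Introduce an index $*$, one index for each literal, and two indices $C',C''$ for each clause $C$. The two literals of each universal variable form a layer, and every other index forms a layer by itself. The rows of $\Lambda$ express the equations
\[
\xi_\ell+\xi_{\bar\ell}-\xi_*=0\quad\text{for each variable},\qquad
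\sum_{\ell\in C}\xi_\ell-\xi_{C'}-\xi_{C''}-\xi_*=0\quad\text{for each clause}.
\]
The only $0$--$1$ solution with $\xi_*=0$ is $\xi=0$. The values on the literals of the $0$--$1$ solutions with $\xi_*=1$ are exactly the satisfying assignments. Requiring the support of $\xi$ to lie in a given transversal amounts to fixing $u$.
\end{proof}

We now build a matrix $G$ from $\Lambda$. It is designed so that some set with at most one element is an equilibrium, unless $q$ is almost a multiple of $-\one$ on the players that represent some transversal. At $q=-\one$, the larger equilibria encode balanced sets.

\medskip\noindent{\it The players.} There is one special player $o$. The set $\M'$ of all other players is divided into blocks of three kinds:
\begin{itemize}
\item a \emph{selector} $B_j=\{j_1,j_2,j_3,j_4\}$ for each column $j$;
\item a \emph{connector} $\{c_\ell\}$ for each layer $\ell$;
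\item a \emph{test} $\{r^+,r^-\}$ for each row $r$.
\end{itemize}
The blocks are listed in the following order: the selectors of $I_1$, then $c_1$, the selectors of $I_2$, then $c_2$, and so on up to the selectors of $I_L$, then all the tests, and finally $c_L$. Let $\beta$ be the number of blocks.

\medskip\noindent{\it An auxiliary matrix.} Let $A$ be the block lower triangular matrix on $\M'$ whose diagonal blocks, for selectors, connectors and tests respectively, are
\[
A^0=\begin{pmatrix}1&0&-\frac12&\frac23\\ 1&1&0&0\\ 0&1&1&0\\ 0&-1&1&1\end{pmatrix},\qquad (1),\qquad \begin{pmatrix}1&-4\\-4&1\end{pmatrix}.
\]
Its remaining entries are zero, except for
\begin{align*}
&A_{c_\ell j_3}=-1,\quad A_{c_\ell j_4}=1\quad (j\in I_\ell), && A_{j_1c_\ell}=1\quad(j\in I_{\ell+1}),\\
&A_{r^\pm j_t}=\pm\tfrac{10}{13}\Lambda_{rj}\quad(t=1,\dots,4), && A_{c_Lr^\pm}=1 .
\end{align*}
All entries of $A$ are at most $1$. For $E\subseteq\M'$, let $b(E)$ vanish outside $E$ and satisfy $A_{EE}b_E(E)=\one$. For $i\in\M'\setminus E$, put
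\[
h_i(E)=1-\sum_{j\in E}A_{ij}b_j(E).
\]
By triangularity, the values of $b$ and $h$ on a block do not depend on the part of $E$ in later blocks.

For the matrix $A^0$ alone, every principal submatrix of order at most two is triangular with unit diagonal, and the corresponding vector $b$ has sum at least $1$. For the larger sets, direct substitution gives
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
E&\det A^0_{EE}&b_E(E)&h_i(E),\ i\notin E\\ \hline
\{2,3,4\}&1&(1,0,2)&-1/3\\
\{1,3,4\}&1&(3/2,1,0)&-1/2\\
\{1,2,4\}&1/3&(-1,2,3)&-1\\
\{1,2,3\}&1/2&(2,-1,2)&-2\\
\{1,2,3,4\}&-5/6&(2,3,2,6)/5&
\end{array}
\end{equation}
A full test has determinant $-15$ and $b=(-\frac13,-\frac13)$. Thus every $A_{EE}$ is invertible. By Cramer's rule, we can compute an integer $K\ge1$ of polynomial length such that $\sum_i|b_i(E)|\le K$ for all $E$.

\medskip\noindent{\it The matrix $G$.} Put $N=10K$, and let $\gamma_j=2N^{\beta-t}$ when $j$ is in the $t$-th block. In particular, $\gamma_{c_L}=2$. For $i,j\in\M'$, define
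\begin{gather*}
G_{ij}=\gamma_j-A_{ij},\qquad G_{oo}=1+\eps,\\
G_{oj}=\begin{cases}1,&j=c_L,\\2\gamma_j,&\text{otherwise},\end{cases}\qquad
G_{io}=\begin{cases}1,&i=j_1\text{ for some }j\in I_1,\\2,&\text{otherwise}.\end{cases}
\end{gather*}
The number $\eps\in(0,1)$ is fixed below. All entries of $G$ are positive. For $j\in\M'$ and $i\ne j$ we have $G_{ij}\ge G_{jj}$. When equality holds, we call $j\to i$ a \emph{link}. The complete list of links is
\begin{equation}\label{links}
j_1\to j_2\to j_3\to j_4\to c_\ell\ \ (j\in I_\ell),\quad c_\ell\to j_1\ \ (j\in I_{\ell+1}),\quad r^\pm\to c_L,\quad c_L\to o .
\end{equation}

\begin{lemma}\label{sign}
Let $\emptyset\ne E\subseteq\M'$ and put $\sigma(E)=\gamma\tr b(E)-1$.\\
(i) If the first block met by $E$ is a test contained in $E$, then $\sigma(E)<0$. Otherwise $\sigma(E)>0$.\\
(ii) The matrix $G_{EE}$ is invertible. For $q=-\one$, we have $w_i(E)=h_i(E)/\sigma(E)$ for all $i\in\M'\setminus E$.\\
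(iii) If $q=-\one$ and $E\ne\{c_L\}$, then $w_o(E)>0$.
\end{lemma}

\begin{proof}
We have $\sigma(\{c_L\})=1$. For any other $E$, the first block met has position $t<\beta$. The sum of $b(E)$ over this block is $-2/3$ for a full test, and at least $1$ in all other cases. This sum enters $\sigma(E)$ with the factor $2N^{\beta-t}$. The remaining terms have total modulus at most $3KN^{\beta-t-1}$. Since $\frac43N-3K\ge N$, this proves (i), and it also shows that $|\sigma(E)|\ge10K$.

Next, $G_{EE}=\one\gamma_E\tr-A_{EE}$ has determinant $(-1)^{|E|-1}\sigma(E)\det A_{EE}\neq 0$, and $G_{EE}b_E(E)=\sigma(E)\one$. Thus $a(E)=b(E)/\sigma(E)$ when $q=-\one$. Substitution gives (ii) and
\[
w_o(E)=1+\frac{2-3b_{c_L}(E)}{\sigma(E)} .
\]
For $E\ne\{c_L\}$, the fraction has modulus at most $5K/(10K)$, which gives (iii).
\end{proof}

\noindent{\it The choice of $\eps$.} For $E\subseteq\M'$, consider the numbers $G_{oE}G_{EE}^{-1}G_{Eo}$ and the coefficients of the linear forms $q\mapsto w_i(E)$. Consider also the ratios $G_{ij}/G_{jj}$ with $j\in\M'$. None of these depends on $\eps$. By Cramer's rule, they are rationals whose lengths are bounded by a fixed polynomial in the size of the instance. We can therefore take $\eps=2^{-p}$, with $p$ a fixed polynomial in that size, so that the following hold.
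\begin{itemize}
\item[(a)] $G_{oE}G_{EE}^{-1}G_{Eo}\ne1+\eps$ for all non-empty $E\subseteq\M'$.
\item[(b)] If $j\in\M'$, $i\ne j$ and $j\to i$ is not a link, then $G_{ij}/G_{jj}>1+\eps$.
\item[(c)] If $E\subseteq\M'$ is a strict equilibrium of $(-\one,G)$, then it is an equilibrium of $(-x,G)$ whenever $x\le\one$ and $x_i\ge(1+\eps)^{-1}$ for all $i\in E$.
\end{itemize}
No lower bound on $x_i$ is needed in (c) for $i\notin E$. Indeed, $x_i$ then occurs in \eqref{NE} only in $w_i(E)$, and lowering $x_i$ increases $w_i(E)$. By (a) and Lemma \ref{sign}(ii), all principal minors of $G$ are non-zero. So $G$ is admissible, and it is computed in polynomial time.

In a game $(-x,G)$, say that $i\neq j$ \emph{displaces} $j$ if $x_i>x_jG_{ij}/G_{jj}$. If $x_j>0$, then \eqref{NE} shows that $\{j\}$ is an equilibrium exactly when nobody displaces $j$.

\begin{lemma}\label{yes}
If every transversal contains a balanced set, then $G$ is Nash-solvable.
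\end{lemma}

\begin{proof}
Let $J$ be a balanced subset of a transversal. We first check that $E_J=\bigcup_{j\in J}B_j$ is a strict equilibrium of $(-\one,G)$. By Lemma \ref{sign}(i), $\sigma$ is positive on $E_J$ and on each $E_J\setminus i$. On each $B_j$ with $j\in J$, the vector $b(E_J)$ equals $(2,3,2,6)/5$. For $i\in E_J$, we have $h_i(E_J\setminus i)<0$ by \eqref{table}. The players of the other selectors have $h=1$, and the connectors have $h\in\{1,\frac15\}$. The test players have
\[
h_{r^\pm}(E_J)=1\mp2\sum_{j\in J}\Lambda_{rj}=1 .
\]
Finally, $w_o(E_J)>0$ by Lemma \ref{sign}(iii). So all inequalities in \eqref{NE} are strict.

Now suppose that $(-x,G)$ has no equilibrium. Since $\emptyset$ is not one, $\max_ix_i>0$. Every player $j$ with $x_j>0$ is displaced. If $j\in\M'$, the displacing player has a strictly larger coordinate. The maximum of $x$ is therefore attained at $o$, and after rescaling we have $x_o=1$ and $x\le\one$.

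A player $i$ who displaces $o$ satisfies $1\ge x_i>G_{io}/(1+\eps)$. Hence $i=j_1$ for some $j\in I_1$, and $x_i>(1+\eps)^{-1}$. By (b), a player of $\M'$ whose coordinate exceeds $(1+\eps)^{-1}$ can only be displaced along a link. Starting from $j_1$, we thus obtain a path of links along which $x$ increases, and this path continues until it reaches $o$.

By \eqref{links}, the path visits all four players of one selector in each layer. These selectors form a transversal, which contains a balanced set $J$. By (c), $E_J$ is an equilibrium of $(-x,G)$, a contradiction.
\end{proof}

\begin{lemma}\label{no}
If some transversal $\Theta$ contains no balanced set, then $G$ is not Nash-solvable.
\end{lemma}

\begin{proof}
Delete the selectors $B_j$ with $j\notin\Theta$, and let $S$ be the set of remaining players. By Lemma \ref{restrict}, it suffices to find a game with matrix $G_{SS}$ and no equilibrium. We first show that, for $q_S=-\one$, some player enters or leaves at every $E\subseteq S$ with $|E|\ne1$. At $\emptyset$ everybody enters, so let $|E|\ge2$. Let $F$ consist of the members of $E$ that lie in selectors or in $\{c_1,\dots,c_{L-1}\}$.

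For a test player $k$, put $d_k=1-\sum_{f\in F}A_{kf}b_f(F)$, and let $k'$ be the other player of her test. If $o\notin E$, then triangularity gives
\begin{equation}\label{test}
h_k(E\setminus k)=\begin{cases}d_k,&k'\notin E,\\ d_k+4d_{k'},&k'\in E.\end{cases}
\end{equation}

\noindent{\it Case 1: $o\in E$.} If $E\ne\{o,c_L\}$, then $o$ leaves by Lemma \ref{sign}(iii). Otherwise $c_L$ leaves, because $w_{c_L}(\{o\})=-1+2/(1+\eps)>0$.

\smallskip\noindent{\it Case 2: $o\notin E$ and $|F|\le1$.} If $E$ contains no test player, then $E=\{f,c_L\}$ with $f\in F$. Since $h_f(\{c_L\})=\sigma(\{c_L\})=1$, player $f$ leaves. Otherwise, choose a test player $k\in E$, taking her from the first test contained in $E$ if there is one. Then $\sigma(E\setminus k)>0$ by Lemma \ref{sign}(i). Since $|F|\le1$, we have $d_k,d_{k'}\ge3/13$. By \eqref{test}, player $k$ leaves.

\smallskip\noindent{\it Case 3: $o\notin E$ and $|F|\ge2$.} Now $\sigma$ is positive on $E$ and on every $E\setminus i$. For players in $\M'$, we may therefore replace $w$ by $h$ in \eqref{NE}. Suppose that nobody enters or leaves. We show by induction on $\ell$ that the selector $B$ of layer $\ell$ is either contained in $E$ or disjoint from it, and that $c_\ell\notin E$ if $\ell<L$.

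Either $\ell=1$ or $c_{\ell-1}\notin E$, so the values of $h$ on $B$ are those of $A^0$ alone. If $|E\cap B|\in\{1,2\}$, then the first member of $E\cap B$ leaves, because the entries of $A^0$ above the diagonal are less than $1$. If $|E\cap B|=3$, then the fourth player enters, by \eqref{table}. This proves the claim about $B$. For $\ell<L$, it follows that $h_{c_\ell}(E\setminus c_\ell)\in\{1,\frac15\}$, and so $c_\ell\notin E$.

Hence $F=\bigcup_{j\in J}B_j$ for a non-empty set $J\subseteq\Theta$. Since $J$ is not balanced, some row $r$ has $\lambda=\sum_{j\in J}\Lambda_{rj}\ne0$, and then $d_{r^\pm}=1\mp2\lambda$. Interchanging $r^+$ and $r^-$ if necessary, assume $\lambda\ge1$. Formula \eqref{test} gives a deviation for each of the four possibilities:
\[
\begin{array}{c|c|c}
E\cap\{r^+,r^-\}&\text{deviation}&h\text{ of the deviator}\\ \hline
\emptyset&r^+\text{ enters}&1-2\lambda<0\\
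\{r^+\}&r^-\text{ enters}&5-6\lambda<0\\
\{r^+,r^-\}&r^+\text{ leaves}&5+6\lambda>0\\
\{r^-\}&r^-\text{ leaves}&1+2\lambda>0
\end{array}
\]
This contradiction completes Case 3.

\smallskip
It remains to eliminate the singletons. List the players of $S$ block by block, with each selector in its natural order and with $o$ last. Give the $n$-th player the coordinate $1+n\delta$, and call the resulting vector $x$. The finitely many deviations found above are strict, so they persist in $(-x,G_{SS})$ for small $\delta>0$. By \eqref{links}, every player other than $o$ has a link to a later player of $S$, who displaces her. For small $\delta$, the first player displaces $o$, since $1+\delta>x_o/(1+\eps)$. Thus $(-x,G_{SS})$ has no equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Hardness follows from Lemmas \ref{source}, \ref{yes} and \ref{no}. For membership in $\Pi_2^p$, note first that admissibility is a universal statement about principal minors. Suppose that $G$ is admissible and some game $(q,G)$ has no equilibrium. For each $E$, select one violated inequality in \eqref{NE}. We obtain a feasible system of strict homogeneous linear inequalities in $q$, each of polynomial length. It remains feasible when each inequality $f(q)>0$ is replaced by $f(q)\ge1$.

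A feasible rational system has a solution whose length is polynomial in the dimension and in the maximal length of an inequality, however many inequalities there are \cite[Section 10.2]{Schrijver}. So $G$ is Nash-solvable if and only if, for every rational $q$ of a suitable polynomial length, some $E$ satisfies \eqref{NE}. The last condition can be checked in polynomial time for given $q$ and $E$.
\end{proof}

\section{Multi-Period Stochastic Affine Games}\label{sec4}

Fix $T\ge1$ and a probability space with a filtration $(\Filt_t)_{t=0}^T$. Let $X=(X_t)$ be an adapted, integrable, $\R^m$-valued process. The following is Definition 4.1 of \cite{GR}, with the assumption $G\in\Kd$ removed.

\begin{definition}
In the game $\SAG_t(X,G)$, each player $k$ chooses a stopping time $s^k$ with values in $\{t,\dots,T\}$. Put $\widehat s=\min_ks^k$ and $E(s)=\{k:s^k=\widehat s\}$. The payoff vector is $V_t(s)=\EP(Y(s)\,|\,\Filt_t)$, where
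\[
Y(s)=X_T\ \text{ on }\{\widehat s=T\},\qquad Y(s)=V\big(E(s);X_u,V^*_{u+1}\big)\ \text{ on }\{\widehat s=u\},\ u<T,
\]
and $V^*_{u+1}$ is the value of $\SAG_{u+1}(X,G)$. Equilibria and values are defined as before, with almost sure inequalities and with essential suprema and infima.
\end{definition}

The definition is meaningful only if the later games have values. To show that they do, set $U_T=X_T$ and, for $u<T$,
\begin{equation}\label{rec}
P_u=\EP(U_{u+1}\,|\,\Filt_u),\qquad U^k_u=\max\Big(X^k_u,\ \min_{F\subseteq\M\setminus k}V_k(F;X_u,P_u)\Big).
\end{equation}
These variables are integrable, because the recursion is piecewise linear.

\begin{theorem}\label{thm4}
Let $G$ be admissible.\\
(i) For all $X$ and $t$, the game $\SAG_t(X,G)$ is well defined and has the value $U_t$.\\
(ii) The game $\SAG_0(X,G)$ has a Nash equilibrium for all $X$ if and only if $G$ is Nash-solvable.\\
(iii) The game $\SAG_0(X,G)$ has an optimal equilibrium for all $X$ if and only if $G\in\Kd$.
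\end{theorem}

\begin{proof}
(i) The case $t=T$ is trivial. Assume that $V^*_u=U_u$ for $u>t$, and put $R_u(s)=\EP(Y(s)\,|\,\Filt_u)$. Since $V(E;X,P)$ is affine in $P$, for $t\le u<T$ we have
\begin{equation}\label{dp}
R_u(s)=\begin{cases}V(E(s);X_u,P_u)&\text{on }\{\widehat s=u\},\\ \EP(R_{u+1}(s)\,|\,\Filt_u)&\text{on }\{\widehat s>u\}.\end{cases}
\end{equation}
Also, $R_T(s)=U_T$ on $\{\widehat s=T\}$. Fix a player $k$.

Suppose that $k$ stops at the first time $u\ge t$ with $U^k_u=X^k_u$. We show by backward induction that $R^k_u\ge U^k_u$ on $\{\widehat s\ge u\}$, whatever the others do. If she stops at $u$, then equality holds. If she does not, then $U_u^k\le V_k(F;X_u,P_u)$ for all $F\not\ni k$. This gives the claim on $\{\widehat s=u\}$. On $\{\widehat s>u\}$, the induction hypothesis gives $R_u^k\ge P_u^k=V_k(\emptyset;X_u,P_u)\ge U_u^k$.

Next, let $F_u^k$ be an $\Filt_u$-measurable minimizer in \eqref{rec}. Denote by $\pi^k_t$ the strategies in which each $j\ne k$ stops at the first time $u\in\{t,\dots,T-1\}$ with $j\in F^k_u$, and at $T$ if there is none. Against $\pi^k_t$, we have $R_u^k\le U_u^k$ on $\{\widehat s\ge u\}$, whatever $k$ does. Indeed, by stopping she receives $X_u^k\le U_u^k$. By continuing she receives $V_k(F_u^k;X_u,P_u)\le U_u^k$ if $F_u^k\ne\emptyset$. If $F_u^k=\emptyset$, then by induction she receives at most $P_u^k=V_k(\emptyset;X_u,P_u)\le U_u^k$.

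The lower value for player $k$ is thus at least $U_t^k$, and the upper value is at most $U_t^k$. This proves (i).

\smallskip
We next prove necessity in (ii) and (iii). Given $x,p\in\R^m$, take $X_0=x$ and $X_u=p$ for $u\ge1$. Then $U_u=p$ for $u\ge1$, and $V_0(s)=V(\{k:s^k=0\};x,p)$. Let $s$ be a Nash (respectively, optimal) equilibrium, and compare it with the finitely many deviations to the constant times $0$ and $T$. We find that $\{k:s^k=0\}$ is almost surely a Nash (respectively, optimal) equilibrium of $\AG(x,p,G)$. Together with Theorem \ref{thm1}(ii), this gives necessity in both parts. Sufficiency in (iii) is Theorem 4.1 of \cite{GR}.

\smallskip
For sufficiency in (ii), we use the familiar device of punishing a deviator down to her min-max payoff. For $u<T$, let $E_u$ be the first equilibrium of $\AG(X_u,P_u,G)$ in a fixed enumeration of the subsets of $\M$. It is $\Filt_u$-measurable. An equilibrium payoff is at least the value, so
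\begin{equation}\label{dom}
V(E_u;X_u,P_u)\ge U_u\ge X_u .
\end{equation}
Let $\theta$ be the first $u<T$ with $E_u\ne\emptyset$, and put $\theta=T$ if there is none. Define a profile $s$ as follows. If $\theta=T$, everybody stops at $T$. If $\theta<T$, the members of $E_\theta$ stop at $\theta$. The other players follow $\pi^j_{\theta+1}$ if $E_\theta=\{j\}$, and they stop at $T$ if $|E_\theta|\ge2$. All these times are stopping times, and $\widehat s=\theta$. By \eqref{dp}, \eqref{dom} and backward induction, $R_u(s)\ge U_u$ on $\{\theta\ge u\}$.

Let $s'$ result from $s$ when player $k$ switches to a stopping time $\tau$. We show by backward induction that $R^k_u(s')\le R^k_u(s)$ on $\{\theta\wedge\tau\ge u\}$. This is clear for $u=T$, so let $u<T$.

On $\{\theta>u\}$, stopping at $u$ gives her $X_u^k\le U^k_u\le R_u^k(s)$. Continuing is covered by \eqref{dp} and the induction hypothesis.

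On $\{\theta=u\}$, suppose first that somebody stops at $u$ under $s'$. The claim then follows from \eqref{dp}, because $E_u$ is an equilibrium of $\AG(X_u,P_u,G)$. If nobody stops, then $E_u=\{k\}$ and the others follow $\pi^k_{u+1}$. By the proof of (i) and the equilibrium property of $E_u$,
\[
R_u^k(s')\le P_u^k=V_k(\emptyset;X_u,P_u)\le V_k(\{k\};X_u,P_u)=R_u^k(s).
\]
Taking $u=0$ shows that $s$ is a Nash equilibrium.
\end{proof}

\begin{remark}
In particular, the multi-period game has a pure Nash equilibrium for every $\Pd$-matrix and for every admissible symmetric copositive matrix. Theorem \ref{thm3} applies to the multi-period existence problem as well. The equilibrium constructed above uses punishments, and it is not claimed to be subgame perfect.
\end{remark}

\end{document}
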